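% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title A short construction of the Lusztig--Yun map\endtitle
\endtopmatter
\document

\define\Irr{\text{\rm Irr}}
\define\Hom{\text{\rm Hom}}
\define\tr{\text{\rm tr}}
\define\sgn{\text{\rm sgn}}
\define\un{\underline}
\define\ov{\overline}
\define\qq{\bold q}
\define\ZZ{\bold Z}
\define\FF{\bold F}
\define\Aff{\bold A}
\define\bbq{\bar{\bold Q}_l}
\define\cb{\Cal B}
\define\cf{\Cal F}
\define\car{\Cal R}
\define\cu{\Cal U}
\define\tcu{\widetilde{\Cal U}}
\define\g{\gamma}

\head 1. Construction of the map $\Psi$\endhead

\subhead 1.1\endsubhead
Let $G$ be a connected reductive group over $\bar\FF_p$ with a split $\FF_p$-structure, $p$ being a good prime for $G$. We write $W$ for the Weyl group, $\un W$ for its set of conjugacy classes, $\cu$ for the unipotent variety of $G$ and $\un\cu$ for the set of unipotent classes. Fix a prime $l\ne p$. Let $\car_W$ be the group of virtual representations of $W$ over $\bbq$, with its basis $\Irr(W)$ of irreducible representations, and let $\qq$ be an indeterminate.

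Lusztig and Yun \cite{LY} constructed a map $\Psi:\un W\to\ZZ[\qq]\otimes\car_W$ and showed that Lusztig's map $\Phi:\un W\to\un\cu$ of \cite{L11} factors through it. We give a short proof of this theorem (stated in 1.4), which uses neither the classification of unipotent characters nor any case distinction. The numbers which define $\Psi$ are traces on the cohomology of a single variety, on which $W$ and Frobenius act and commute. To see that they are polynomials it is enough to know the eigenvalues of Frobenius. These can be found by forgetting the $W$-action and cutting the variety into intersections of Schubert cells.

\subhead 1.2\endsubhead
Let $F_1$ be the Frobenius map over $\FF_p$. Choose a split maximal torus $T$ and opposite Borel subgroups $B=TU$, $TU^-$, defined over $\FF_p$, where $U,U^-$ are the unipotent radicals. Put $\nu=\dim U$. For $w\in W$ let $|w|$ be its length and $\dot w$ an $\FF_p$-rational representative. We set
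$$G_w=B\dot wB,\quad O_w=G_w/B,\quad U_w=U\cap\dot wU^-\dot w^{-1},\quad\cu_w=\cu\cap G_w.$$
Thus $b\mapsto b\dot wB$ is an isomorphism $U_w\to O_w$. Let $k(w)$ be the rank of $w-1$ on the cocharacter lattice $\Lambda$ of $T$. (This is the number $r-m(C)$ of \cite{LY, 1.12}, $C$ being the class of $w$.) For $C\in\un W$, the elements of $C$ of least length form a set $C_{min}$.

Throughout, $q=p^e$ with $e\ge1$, and $F=F_1^e$. For $y\in W$ let $R^1_y$ be the Deligne--Lusztig virtual representation of $G^F$ on the cohomology with compact support of $\{gB\in G/B;\ g^{-1}F(g)\in G_y\}$. Its character takes integer values, and $\sum_{y\in W}R^1_y$ is $\sharp(W)$ times the unit representation \cite{DL, 3.3, 7.14.1}. Following \cite{LY} we consider the integers
$$a_{w,y}(q)=\sum_{u\in\cu_w^F}\tr(u,R^1_y).$$

\subhead 1.3\endsubhead
Besides standard facts on Bruhat cells and $l$-adic cohomology, we use four known results, (a)--(d) below. All four are also used in \cite{LY}.

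Let $\tcu=\{(u,gB)\in\cu\times G/B;\ g^{-1}ug\in B\}$. Let $\pi:\tcu\to\cu$ be the projection, which is proper, and let $\cb_u=\pi^{-1}(u)$. For $u\in\g\in\un\cu$ the dimension of $\cb_u$ is $d(\g)=\nu-\frac12\dim\g$. The group $W$ acts on the complex $K=R\pi_*\bbq$, see \cite{L81}, and the action commutes with $F_1$ since $G$ is split. On the stalks $H^i(\cb_u)$ this gives the Springer representations, $H^0$ being the unit representation. For $E\in\Irr(W)$ put $H^i(\cb_u)_E=\Hom_W(E,H^i(\cb_u))$.

(a) (Springer correspondence, \cite{Sp}, \cite{BM}.) {\it For $E\in\Irr(W)$ there is a unique class $\Xi(E)\in\un\cu$ such that $H^*(\cb_u)_E$ is nonzero for $u\in\Xi(E)$ and zero for $u\notin\ov{\Xi(E)}$. For $u\in\g\in\un\cu$, the invariants of the centralizer of $u$ in $H^{2d(\g)}(\cb_u)$ form an irreducible $W$-module $E_\g$. It occurs only once in $H^*(\cb_u)$, and $\Xi(E_\g)=\g$.}

(b) (\cite{L90}, \cite{Sh}.) {\it For $u\in\cu^F$ and $y\in W$ we have}
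$$\tr(u,R^1_y)=\sum_i(-1)^i\tr(yF,H^i(\cb_u)).$$

(c) (\cite{GP, 1.1}.) {\it If $w,w'\in C_{min}$, then the standard basis elements $T_w,T_{w'}$ of the Iwahori--Hecke algebra of $G^F$ are conjugate in that algebra.}

(d) (Definition of $\Phi$, \cite{L11, 0.4}.) {\it Let $w\in C_{min}$. Among the unipotent classes meeting $G_w$ there is one, $\Phi(C)$, which lies in the closure of each of them. The map $\Phi:\un W\to\un\cu$ is surjective.}

We say that $E\in\Irr(W)$ appears in $\xi\in\ZZ[\qq]\otimes\car_W$ if its coefficient in $\xi$ is a nonzero polynomial. The value of $\xi$ at $\qq=q$ is written $\xi(q)$.

\proclaim{Theorem 1.4 (Lusztig--Yun)}
(a) For any $w\in W$ there is a unique $\psi_w\in\ZZ[\qq]\otimes\car_W$ such that for all $y\in W$ and all $q$,
$$a_{w,y}(q)=q^\nu(q-1)^{k(w)}\tr(y,\psi_w(q)).$$

(b) For $C\in\un W$, the element $\psi_w$ is the same for all $w\in C_{min}$. We denote it by $\Psi(C)$.

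(c) For any $w\in W$, the degree of $\psi_w$ is $|w|-k(w)$, and the unit representation has multiplicity $1$ in its leading coefficient.

(d) Let $C\in\un W$ and $\g=\Phi(C)$. Then $E_\g$ appears in $\Psi(C)$, and any $E$ which appears in $\Psi(C)$ satisfies $\g\subset\ov{\Xi(E)}$. Hence $\Phi=\Theta\circ\Psi$ for a unique map $\Theta:\Psi(\un W)\to\un\cu$, and $\Theta$ is surjective.
\endproclaim

Parts (a), (b) are proved in 1.6--1.11, and parts (c), (d) in \S2.

\subhead 1.5\endsubhead
The main difficulty is (a). In \cite{LY} the polynomiality of $a_{w,y}(q)$ is obtained by an expansion in unipotent characters. This relies on their multiplicities in the $R^1_y$, on a separate discussion of types $E_7,E_8$, on orthogonality relations coming from character sheaves, and on known properties of Green functions in their dependence on $q$. The factor $q^\nu(q-1)^{k(w)}$ is then obtained from the finiteness theorem \cite{L11, 5.2} for elliptic elements of minimal length and a reduction to Levi subgroups. Trinh \cite{T} later treated arbitrary positive braids, by means of a formula involving the nonabelian Fourier transform, which rests on Lusztig's multiplicity theorem for character sheaves. He also proved the symmetry conjectured in \cite{LY, 2.1}, which we do not consider here. None of these steps is needed below.

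Several of our ingredients are borrowed. The variety $\tcu_w$ of 1.7 occurs in \cite{L21, 0.6} and, in equivariant form, in \cite{T}. Its partition is essentially a special case of one used by Trinh and Williams \cite{TW} to count points of partial braid Steinberg varieties. The induction in 1.6 is the one behind the decompositions of Deodhar \cite{D} and Curtis \cite{C}. The relation between stabilizers and fixed points of $w$ on $T$, used in 1.9, goes back to \cite{L11, \S5}; see also the bound on the pole in \cite{T}. The division argument in 1.10 and the arguments in 1.11, 2.3 follow \cite{LY}. The simplification comes from two observations: the partition controls every isotypic component of the cohomology, although the $W$-action is not defined on its pieces; and once it has supplied the factor $q^\nu$, the action of $T$ alone supplies the rest, for every $w$.

\subhead 1.6\endsubhead
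A variety $Y$ defined over $\FF_p$ is said to be {\it of type $n$} if all eigenvalues of $F_1$ on $H^*_c(Y,\bbq)$ lie in $\{1,p,\dots,p^n\}$. If $Y$ is of type $n$, then $Y$ and $\Aff^1\times Y$ are of type $n+1$. If $Y'$ is closed in $Y$ and defined over $\FF_p$, and two of $Y$, $Y'$, $Y-Y'$ are of type $n$, then so is the third, by the long exact sequence. We show:

(a) {\it For any $w,x,z\in W$, the variety $O_w\cap\dot xO_z$ is of type $|w|$.}

Fix $x$, write $Y_{w,z}=O_w\cap\dot xO_z$, and argue by induction on $|w|$. If $w=1$ then $Y_{w,z}$ is empty or a rational point. Otherwise write $w=vs$, where $s$ is a simple reflection and $|w|=|v|+1$. It is enough to treat $Y_{w,z}$ and $Y_{w,zs}$ for each $z$ such that $|zs|=|z|+1$.

Let $f:G/B\to G/(B\cup G_s)$ be the projection. We have $f^{-1}(f(O_v))=O_v\sqcup O_w$, with $O_v$ closed. Over $f(O_v)$ we have $O_v\cong f(O_v)$ and $O_w\cong\Aff^1\times f(O_v)$. The same statements hold with $\dot xO_z$, $\dot xO_{zs}$ in place of $O_v$, $O_w$. Put $V=f(O_v)\cap f(\dot xO_z)$. Intersecting $f^{-1}(V)$ in turn with $O_v$, $\dot xO_z$ and $O_w$, we obtain isomorphisms over $\FF_p$
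$$Y_{v,z}\cup Y_{v,zs}\cong V,\qquad Y_{v,z}\cup Y_{w,z}\cong V,\qquad Y_{w,z}\cup Y_{w,zs}\cong\Aff^1\times V.$$
In each of these unions the two terms are disjoint and the first is closed. By the first isomorphism and the induction hypothesis, $V$ is of type $|v|$. By the second, $Y_{w,z}$ is of type $|v|$. By the third, $Y_{w,zs}$ is of type $|w|$. This proves (a).

\subhead 1.7\endsubhead
Fix $w\in W$ and let $\tcu_w=\pi^{-1}(\cu_w)$. For $x\in W$ let $\tcu_{w,x}$ be the set of $(u,gB)\in\tcu_w$ such that $gB\in O_x$. We show:

(a) {\it $\tcu_{w,x}\cong\Aff^\nu\times(O_w\cap\dot xO_{x^{-1}})$ over $\FF_p$.}

Put $U'=\dot xU\dot x^{-1}$. As $G_w$ is stable under conjugation by $U_x$, the map $(b,u')\mapsto(bu'b^{-1},b\dot xB)$ is an isomorphism $U_x\times(U'\cap G_w)\to\tcu_{w,x}$. Multiplication $(u_-,u_+)\mapsto u_-u_+$ is an isomorphism $(U'\cap U^-)\times(U'\cap U)\to U'$, and $u_-u_+\in G_w$ if and only if $u_-B\in O_w$. Since $U'\cap U^-=\dot xU_{x^{-1}}\dot x^{-1}$, the map $u_-\mapsto u_-B$ is an isomorphism $U'\cap U^-\to\dot xO_{x^{-1}}$. Finally, the pair $(b,u_+)$ runs through $U_x\times(U'\cap U)$, an affine space of dimension $|x|+(\nu-|x|)=\nu$. This proves (a).

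For each $n$, the union of the $\tcu_{w,x}$ with $|x|\le n$ is closed in $\tcu_w$. Hence (a), 1.6(a) and the long exact sequence give:

(b) {\it Every eigenvalue of $F_1$ on $H^*_c(\tcu_w,\bbq)$ is of the form $p^{\nu+j}$, where $j$ is an integer and $0\le j\le|w|$.}

\subhead 1.8\endsubhead
By proper base change, $H^i_c(\tcu_w,\bbq)=H^i_c(\cu_w,K)$. So this space carries an action of $W$ commuting with $F_1$. The generalized eigenspace $H^{i,j}$ of $F_1$ on it for the eigenvalue $p^{\nu+j}$ is therefore a $W$-module. We define
$$\eta_w=\sum_i\sum_{j=0}^{|w|}(-1)^i\qq^jH^{i,j}\in\ZZ[\qq]\otimes\car_W.$$
By 1.3(b) and the Grothendieck trace formula, applied to each isotypic summand of $K|_{\cu_w}$, we have
$$a_{w,y}(q)=\sum_i(-1)^i\tr(yF,H^i_c(\cu_w,K)).$$
By 1.7(b) the space $H^i_c(\cu_w,K)$ is the direct sum of the $H^{i,j}$ with $0\le j\le|w|$. On $H^{i,j}$ the map $F$ is $q^{\nu+j}$ times a unipotent map commuting with $y$. Hence for all $y$ and $q$,
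$$a_{w,y}(q)=q^\nu\tr(y,\eta_w(q)).\tag a$$

\subhead 1.9\endsubhead
Put $k=k(w)$. Let $n_1,\dots,n_k$ be the nonzero elementary divisors of $w-1:\Lambda\to\Lambda$, and let $N$ be their product; it does not depend on $q$. We show:

(a) {\it $(q-1)^k$ divides $Na_{w,y}(q)$.}

Any $g\in G_w$ is uniquely of the form $b\dot wtu$ with $b\in U_w$, $t\in T$, $u\in U$. Conjugation of $g$ by $h\in T$ replaces $t$ by $tw^{-1}(h)h^{-1}$. So if $h$ commutes with $g$, then $w(h)=h$. It follows that the cardinality of any $T^F$-orbit in $\cu_w^F$ is a multiple of the index in $T^F$ of the group of fixed points of $w$. This index is the order of the image of $w-1$ on $T^F\cong\Lambda/(q-1)\Lambda$, namely
$$\prod_{i=1}^k\frac{q-1}{\gcd(n_i,q-1)}.$$
The function $u\mapsto\tr(u,R^1_y)$ is integer valued and constant on each orbit. Hence this product divides $a_{w,y}(q)$, and (a) follows.

\subhead 1.10\endsubhead
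Since $(\qq-1)^k$ is monic, we can write $\eta_w=(\qq-1)^k\psi_w+\xi$, where $\psi_w,\xi\in\ZZ[\qq]\otimes\car_W$ and $\xi$ has degree $<k$. The characters of $W$ are integer valued and $q$ is prime to $q-1$. So 1.8(a) and 1.9(a) show that
$$N\tr(y,\xi(q))/(q-1)^k$$
is an integer. It tends to $0$ as $q\to\infty$, so it vanishes for large $q$. This holds for every $y$, hence $\xi=0$. Now 1.8(a) is the identity in 1.4(a). Uniqueness holds since a virtual representation is determined by its character, and a polynomial by infinitely many of its values. This proves 1.4(a).

\subhead 1.11\endsubhead
The Iwahori--Hecke algebra acts on the space $\cf$ of $\bbq$-valued functions on $G^F/B^F$, commuting with $G^F$. The trace of $uT_w$ on $\cf$ is the number of cosets $gB^F$ such that $g^{-1}ug\in G_w$. Hence
$$\sharp(G^F/B^F)\,a_{w,y}(q)=\sum_{u\in\cu^F}\tr(u,R^1_y)\tr(uT_w,\cf).\tag a$$
The right hand side does not change when $T_w$ is replaced by a conjugate element. By 1.3(c), $a_{w,y}(q)$ is therefore the same for all $w\in C_{min}$, and so is $k(w)$. This proves 1.4(b).

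\head 2. Properties of $\Psi$\endhead

\subhead 2.1\endsubhead
Let $w\in W$. We show:

(a) {\it $\cu_w$ is irreducible of dimension $\nu+|w|$.}

Let $J$ be the set of simple reflections $s$ with $s\le w$ in the Bruhat order. Let $W_J$ be the group they generate, $w_J$ its longest element, and $P=\bigcup_{x\in W_J}G_x$. We have $\cu_w\subset P$, and any element of $P$ lies in a Borel subgroup of $P$. So $\cu_w$ is the union of the sets $\pi(\tcu_{w,x})$ with $x\in W_J$. We examine them by means of 1.7(a).

Suppose that $x\in W_J$ and that $O_w\cap\dot xO_{x^{-1}}$ has dimension $|w|$. Then $\ov{O_w}\subset\dot x\,\ov{O_{x^{-1}}}$. For $s\in J$ we have $\dot sB\in\ov{O_w}$, hence $x^{-1}s\le x^{-1}$. This forces $x=w_J$. On the other hand, $\dot w_JO_{w_J}$ is open in $P/B$ and contains the point $B$ of $\ov{O_w}$, so it meets $O_w$ in a dense open subset.

Thus $\cu_w$ is the union of a nonempty irreducible set of dimension $\le\nu+|w|$ and a set of dimension $<\nu+|w|$. But $\cu$ is irreducible of dimension $2\nu$, and $G_w$ is irreducible of codimension $\nu-|w|$ in the smooth variety $G$. So every component of $\cu\cap G_w$ has dimension $\ge\nu+|w|$. This proves (a).

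\subhead 2.2\endsubhead
By its definition, $\eta_w$ has degree $\le|w|$. By 1.8(a) and 1.2, the multiplicity of the unit representation in $q^\nu\eta_w(q)$ is
$$\sharp(W)^{-1}\sum_{y\in W}a_{w,y}(q)=\sharp(\cu_w^F).$$
By 2.1(a) and the Lang--Weil estimate, this is asymptotic to $q^{\nu+|w|}$ as $q\to\infty$. So the coefficient of the unit representation in $\eta_w$ is monic of degree $|w|$. Since $\eta_w=(\qq-1)^{k(w)}\psi_w$, this proves 1.4(c).

(An exact formula for $\sharp(\cu_w^F)$, going back to Kawanaka, is given in \cite{L21, 2.2}; we do not need it.)

\subhead 2.3\endsubhead
Let $C\in\un W$, $w\in C_{min}$ and $\g=\Phi(C)$. By 1.3(b) and 1.4(a), the multiplicity of $E\in\Irr(W)$ in $q^\nu(q-1)^{k(w)}\psi_w(q)$ is
$$\sum_{u\in\cu_w^F}\sum_i(-1)^i\tr(F,H^i(\cb_u)_E).\tag a$$
If $E$ appears in $\Psi(C)$, then (a) is nonzero for some $q$. By 1.3(a), some unipotent class $\g'\subset\ov{\Xi(E)}$ then meets $G_w$. By 1.3(d) we obtain $\g\subset\ov{\g'}\subset\ov{\Xi(E)}$.

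Now take $E=E_\g$. By 1.3(d), the only class in $\ov\g$ which meets $G_w$ is $\g$, so only elements $u\in\g$ contribute to (a). For such $u$ the space $H^*(\cb_u)_E$ is a line in degree $2d(\g)$. Hence $F$ acts by a scalar on the unique copy of $E_\g$ in $H^*(\cb_u)$. The space $H^{2d(\g)}(\cb_u)$ has a basis indexed by the components of $\cb_u$ of dimension $d(\g)$. This basis is permuted by the centralizer of $u$ and by $q^{-d(\g)}F$. The sum of the basis elements therefore lies in $E_\g$, and the scalar is $q^{d(\g)}$. Thus (a) equals
$$q^{d(\g)}\,\sharp(\g\cap G_w\cap G^F).$$
This is nonzero for any $q$ such that $F$ fixes a point of the nonempty set $\g\cap G_w$, and such $q$ exist. Hence $E_\g$ appears in $\Psi(C)$.

\subhead 2.4\endsubhead
Let $\xi\in\Psi(\un W)$ and consider the classes $\Xi(E)$, where $E$ appears in $\xi$. By 2.3, one of them lies in the closure of all the others. We call it $\Theta(\xi)$. Again by 2.3, $\Theta(\Psi(C))=\Phi(C)$ for all $C$. This identity determines $\Theta$, and $\Theta$ is surjective because $\Phi$ is. Theorem 1.4 is proved.

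If $E$ appears in $\xi$ and $\Xi(E)\ne\Theta(\xi)$, then $\Xi(E)$ has larger dimension than $\Theta(\xi)$, so that $d(\Xi(E))<d(\Theta(\xi))$. Together with 1.4(d), this gives the description of $\Theta$ in \cite{LY, 2.4}.

\head 3. Two examples\endhead

\subhead 3.1\endsubhead
Let $W=\{1,s\}$ be of type $A_1$. We write $1$ and $\sgn$ for its irreducible representations. By 1.7(a), $\tcu_1$ is the union of two disjoint affine lines. So $\psi_1=\eta_1=H^2_c(\tcu_1,\bbq)$ has dimension $2$, and 1.4(c) gives $\psi_1=1+\sgn$.

Next, $\tcu_{s,1}$ is empty and $\tcu_{s,s}\cong\Aff^1\times(\Aff^1-\{0\})$. For $u\in\cu_s$ the fibre $\cb_u$ is a point, so $W$ acts trivially on $H^*_c(\tcu_s,\bbq)$. Hence $\eta_s=(\qq-1)1$ and $\psi_s=1$. These values agree with \cite{LY, 3.1}.

\subhead 3.2\endsubhead
Let $W$ be of type $A_2$, with simple reflections $s,t$ and reflection representation $\rho$. The element $w=sts$ is conjugate to $t$ but is not of minimal length in its class. In the Iwahori--Hecke algebra, $T_w$ is conjugate to $T_s^2T_t=(q-1)T_{st}+qT_t$. By 1.11(a) we obtain $\eta_w=(\qq-1)\eta_{st}+\qq\eta_t$. We have $k(w)=k(t)=1$ and $k(st)=2$. With the values $\psi_{st}=1$ and $\psi_t=1+\rho$ from \cite{LY, 3.2}, this gives
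$$\psi_w=(\qq^2-\qq+1)1+\qq\rho.$$
The degree and the leading coefficient are as predicted by 1.4(c). Since $\psi_w\ne\psi_t$, the minimal length condition, which plays no role in 1.4(a),(c), cannot be omitted in 1.4(b).

\Refs
\widestnumber\key{L90}

\ref\key BM\by W. Borho and R. MacPherson\paper Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes\jour C. R. Acad. Sci. Paris\vol292\yr1981\pages707--710\endref

\ref\key C\by C. W. Curtis\paper A further refinement of the Bruhat decomposition\jour Proc. Amer. Math. Soc.\vol102\yr1988\pages37--42\endref

\ref\key D\by V. Deodhar\paper On some geometric aspects of Bruhat orderings, I\jour Invent. Math.\vol79\yr1985\pages499--511\endref

\ref\key DL\by P. Deligne and G. Lusztig\paper Representations of reductive groups over finite fields\jour Ann. Math.\vol103\yr1976\pages103--161\endref

\ref\key GP\by M. Geck and G. Pfeiffer\paper On the irreducible characters of Hecke algebras\jour Adv. Math.\vol102\yr1993\pages79--94\endref

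\ref\key L81\by G. Lusztig\paper Green polynomials and singularities of unipotent classes\jour Adv. Math.\vol42\yr1981\pages169--178\endref

\ref\key L90\by G. Lusztig\paper Green functions and character sheaves\jour Ann. Math.\vol131\yr1990\pages355--408\endref

\ref\key L11\by G. Lusztig\paper From conjugacy classes in the Weyl group to unipotent classes\jour Represent. Theory\vol15\yr2011\pages494--530\endref

\ref\key L21\by G. Lusztig\paper Traces on Iwahori-Hecke algebras and counting rational points\jour arXiv:2105.04061\endref

\ref\key LY\by G. Lusztig and Z. Yun\paper From conjugacy classes in the Weyl group to representations\jour Proc. Sympos. Pure Math.\vol108\yr2024\finalinfo arXiv:1912.01754\endref

\ref\key Sh\by T. Shoji\paper Character sheaves and almost characters of reductive groups, I, II\jour Adv. Math.\vol111\yr1995\pages244--313, 314--354\endref

\ref\key Sp\by T. A. Springer\paper Trigonometric sums, Green functions of finite groups and representations of Weyl groups\jour Invent. Math.\vol36\yr1976\pages173--207\endref

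\ref\key T\by M.-T. Q. Trinh\paper From the Hecke category to the unipotent locus\jour arXiv:2106.07444\endref

\ref\key TW\by M.-T. Q. Trinh and N. Williams\paper Partial resolutions and noncrossing combinatorics\jour arXiv:2601.17293\endref

\endRefs
\enddocument
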